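\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\sub}{\subset}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{{d_{\Omega}}}
\DeclareMathOperator{\ucodima}{\overline{co\,dim}_A}
\DeclareMathOperator{\lcodima}{\underline{co\,dim}_A}
\DeclareMathOperator{\codimh}{co\,dim_H}

\begin{document}

\title{A geometric characterization of weighted Hardy inequalities}
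\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize geometrically the open sets that admit a $(p,\beta)$-Hardy
inequality in a complete doubling metric space with a $p$-Poincar\'e
inequality. All exponents $1\le p<\infty$ and $\beta\in\R$ are allowed, and
nothing is assumed of the open set. In the range covered by Lehrb\"ack's
sufficient conditions for thin and thick complements, a single estimate
for the neighborhoods of the complement is necessary and sufficient.
This appears to be new already for the unweighted inequality in $\R^n$.
As applications, we settle the case of thin complements for every $\beta$
and find the optimal Poincar\'e hypothesis in Lehrb\"ack's theorems.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete metric space $X$ with a doubling measure $\mu$, and an
open set $\emptyset\neq\Omega\subsetneq X$. Throughout the paper
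\[
E=X\setminus\Omega,\qquad \dom(x)=\dist(x,E),\qquad E_r=\{x\in X:\dom(x)<r\}.
\]
Given $1\le p<\infty$ and $\beta\in\R$, the set $\Omega$ \emph{admits a
$(p,\beta)$-Hardy inequality} if
\begin{equation}\label{eq:hardy}
\int_\Omega |u|^p\,\dom^{\beta-p}\,d\mu\le C\int_\Omega g^p\,\dom^{\beta}\,d\mu
\end{equation}
for every Lipschitz function $u$ with compact support in $\Omega$ and every
upper gradient $g$ of $u$, with $C$ independent of $u$ and $g$.

Two opposite kinds of complements are known to produce this inequality.
Suppose that $\beta<p-1$ and that $X$ is unbounded and supports a
$\min\{p,p-\beta\}$-Poincar\'e inequality. The main theorem of
Lehrb\"ack~\cite[Thm.~1.1]{L} gives \eqref{eq:hardy} when $E$ is thin, in the
sense that its lower Assouad codimension satisfies $\lcodima(E)>p-\beta$.
Its companion \cite[Thm.~1.2]{L}, which goes back to \cite{Lewis,W,LPAMS},
gives \eqref{eq:hardy} when $p>1$ and $E$ is unbounded and thick, that is,
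$\ucodima(E)<p-\beta$. Unions of a thick and a thin set are treated in
\cite[Prop.~7.1]{L}. In the other direction, \eqref{eq:hardy} forces a local
dichotomy for the dimension of $E$; see \cite{KZ,LMM} and \cite[Thm.~6.2]{L}.
A gap remains between these results: the sufficient conditions are not
necessary, and the dichotomy is not sufficient \cite[Section~8]{L}.

Our first theorem closes this gap under the hypotheses of
\cite[Thm.~1.1]{L}, except that $X$ may now be bounded. Here $\Ha^{\mu,t}_R$
is the Hausdorff content of codimension $t$; the definitions are collected
in Section~\ref{sect:prelim}.

\begin{thm}\label{thm:size}
Let $1\le p<\infty$ and $\beta<p-1$, write $s=p-\beta$, and suppose that $X$
supports a $\min\{p,s\}$-Poincar\'e inequality. Then $\Omega$ admits a
$(p,\beta)$-Hardy inequality if and only if there are $0<\eps<s$ and $C>0$
such that
\begin{equation}\label{eq:size}
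\frac{\mu(E_r\cap B)}{\mu(B)}\le C\Bigl(\frac rR\Bigr)^{s+\eps}
+C\,\frac{\Ha^{\mu,s-\eps}_R(E\cap 2B)}{R^{-(s-\eps)}\mu(B)}
\end{equation}
whenever $B=B(w,R)$, $w\in E$, and $0<r<R<\infty$.
\end{thm}

If $X$ is unbounded and the last term is deleted, then \eqref{eq:size} says
that $\lcodima(E)>s$. If $E$ is unbounded and $\ucodima(E)<s$, then the last
term is bounded from below for small $\eps$, by \cite[Lemma~5.1]{L}. The two
theorems of \cite{L} thus correspond to the two extreme ways of satisfying
\eqref{eq:size}. In general, thick and thin behavior may alternate from place
to place and from scale to scale. In the classical setting the result reads
as follows.

\begin{coro}\label{coro:rn}
Let $1<p\le n$. An open set $\emptyset\ne\Omega\subsetneq\R^n$ admits a
$(p,0)$-Hardy inequality if and only if there are $0<\eps<p$ and $C>0$ such that
\[
\frac{|E_r\cap B(w,R)|}{R^n}\le C\Bigl(\frac rR\Bigr)^{p+\eps}
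+C\,\frac{\Ha^{n-p+\eps}_\infty(E\cap B(w,2R))}{R^{n-p+\eps}}
\]
for all $w\in E$ and $0<r<R<\infty$.
\end{coro}

If $\beta\ge p-1$, or if $\beta>0$ and only a $p$-Poincar\'e inequality is
available, then the connectivity of $\Omega$ has to be taken into account.
Let $a\ge1$. A curve $\gamma$, parametrized by arc length on $[0,\ell]$ or on
$[0,\infty)$, is an \emph{$a$-John curve} if
\[
\tau\le a\,\dom(\gamma(\tau))\quad\text{for all }\tau .
\]
It goes from $\gamma(0)$ to $\gamma(\ell)$, or from $\gamma(0)$ \emph{to
infinity}, respectively; $\ell=0$ is allowed. As in Koskela and
Lehrb\"ack~\cite{KL}, the \emph{visual boundary} $V_a(y)$ of $y\in\Omega$
consists of the points $w\in E$ from which there is an $a$-John curve to $y$.
For $t\in\R$, we call the point $y$ \emph{$(a,t)$-thick} if
\[
\Ha^{\mu,t}_{\dom(y)}\bigl(V_a(y)\bigr)\ge
a^{-1}\dom(y)^{-t}\mu\bigl(B(y,\dom(y))\bigr).
\]
The scale at which $x\in\Omega$ first has access to a thick point is
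\[
\varrho_{a,t}(x)=\inf\{\dom(y): y\text{ is $(a,t)$-thick and there is an
$a$-John curve from $x$ to $y$}\},
\]
where $\inf\emptyset=\infty$. Our main result has no restriction on the
exponents.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and $\beta\in\R$, write $s=p-\beta$, and suppose that $X$
supports a $p$-Poincar\'e inequality. Then $\Omega$ admits a
$(p,\beta)$-Hardy inequality if and only if there are $a\ge1$, $\eps>0$, and
$C>0$ for which the following two conditions hold.
\begin{enumerate}
\item[(i)] From every point of $\Omega$ there is an $a$-John curve either to
an $(a,s-\eps)$-thick point or to infinity.
\item[(ii)] Whenever $B=B(w,R)$, $w\in E$, and $0<r<R<\infty$,
\[
\mu\bigl(\{x\in\Omega\cap E_r\cap B:\varrho_{a,s-\eps}(x)>R\}\bigr)
\le C\Bigl(\frac rR\Bigr)^{s+\eps}\mu(B).
\]
\end{enumerate}
\end{thm}

In particular, only the difference $p-\beta$ matters, as long as $X$ supports
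a $p$-Poincar\'e inequality. If all points are thick, then (i) and (ii) are
trivial, and we recover the sufficiency of the visual boundary condition of
\cite{KL} and \cite[Thm.~4.5]{LPAMS}. If no point is thick, we obtain the
exact form of \cite[Thm.~1.1]{L}. Let us say that $\Omega$ is \emph{John at
infinity} if, for some $a\ge1$, there is an $a$-John curve from every point of
$\Omega$ to infinity.

\begin{coro}\label{coro:thin}
Let $1\le p<\infty$ and $\beta\in\R$, and suppose that $X$ supports a
$p$-Poincar\'e inequality.
\begin{enumerate}
\item[(a)] If $\beta\ge p$, then $\Omega$ admits a $(p,\beta)$-Hardy
inequality if and only if it is John at infinity.
\item[(b)] If $\codimh(E)\ge p-\beta>0$, then $\Omega$ admits a
$(p,\beta)$-Hardy inequality if and only if it is John at infinity and
$\lcodima(E)>p-\beta$.
\item[(c)] If $X$ is unbounded and supports a $q$-Poincar\'e inequality,
where $1\le q\le p$, and if
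\[
\lcodima(E)>\max\{q,p-\beta\},
\]
then $\Omega$ admits a $(p,\beta)$-Hardy inequality.
\end{enumerate}
\end{coro}

The choice $q=\min\{p,p-\beta\}$ in (c) gives \cite[Thm.~1.1]{L}. In $\R^n$,
part (c) with $q=1$ is due to Lehrb\"ack and V\"ah\"akangas
\cite[Thm.~4.2]{LV}, who built on work of Horiuchi. Under Poincar\'e and
volume growth assumptions on a metric space, Dyda, Ihnatsyeva, Lehrb\"ack,
Tuominen, and V\"ah\"akangas~\cite{DILTV} obtained the sufficient condition
$\lcodima(E)>\max\{p-\beta,\beta/(p-1)\}$, which still bounds $\beta$ from
above. Accessibility conditions were used as sufficient conditions in the thin
Euclidean case in \cite[Thm.~4.3]{LMM}; the main point of (a) and (b) is that
such a condition is necessary.

These results answer two questions from \cite{L}. In \cite[Section~8]{L} it is
asked whether the restriction $\beta<p-1$ can be dropped when $\lcodima(E)>1$.
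By (c) it can if $X$ supports a $1$-Poincar\'e inequality, and in general the
correct threshold is the Poincar\'e exponent of $X$. In \cite[Remark~4.1]{L}
it is asked which Poincar\'e inequality is really needed when $\beta>0$.
Example~\ref{ex:poincare} shows that the exponent $p-\beta$ cannot be
increased in either of the two theorems of \cite{L}.

Characterizations of a different nature have been known for some time.
Inequality \eqref{eq:hardy} can be expressed by Maz'ya's capacitary condition
or through quasiadditivity of capacity \cite{KS,LS,ILV}, but these criteria
involve the capacities of all compact subsets of $\Omega$, or of all finite
unions of Whitney balls. Geometric criteria are available in the conformal
case, where the relevant property is uniform perfectness (see \cite{KS}), and
for the stronger pointwise Hardy inequalities \cite{KLT,Az}. The recent
papers \cite{CXYYZ,Hara} prove Hardy inequalities in arbitrary Euclidean open
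sets, with the distance replaced by quantities defined through capacity. We do
not know of an earlier geometric characterization of \eqref{eq:hardy} for
general open sets, even for $p=2$ and $\beta=0$ in $\R^3$.

After the preliminaries in Section~\ref{sect:prelim}, we show in
Section~\ref{sect:iso} that \eqref{eq:hardy} is equivalent to an isoperimetric
inequality in the quasihyperbolic metric. Theorem~\ref{thm:size} is proved in
Section~\ref{sect:size}. Sections~\ref{sect:suff} and~\ref{sect:nec} contain
the two directions of Theorem~\ref{thm:main}; the key step is
Lemma~\ref{lemma:three}, which compares three level sets of $\dom$. Thin
complements are treated in Section~\ref{sect:thin}, and
Section~\ref{sect:sharp} is about sharpness.

The letter $C$ stands for a positive constant that may change from line to
line, and $F\simeq G$ means $C^{-1}F\le G\le CF$.

\section{Metric spaces, codimensions, and John curves}\label{sect:prelim}

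The setting is that of \cite{L}. Balls $B=B(x,r)$ are closed,
$\lambda B=B(x,\lambda r)$, and $\mu$ is a Borel measure with
$0<\mu(2B)\le C\mu(B)<\infty$ for all balls. For sets not known to be
measurable we use the outer measure. Closed bounded subsets of $X$ are
compact. We write $A\Subset\Omega$ if $A$ is bounded and has positive distance
to $E$, and we put $A_r=\{x\in X:\dist(x,A)<r\}$. Iterating the doubling
condition at the points of a maximal $r$-separated subset of $A$, we find
$Q>0$ such that
\begin{equation}\label{eq:doubling}
\mu(A_{\lambda r})\le C\lambda^Q\mu(A_r)\qquad\text{for all }A\sub X,\ r>0,\ \lambda\ge1.
\end{equation}

A Borel function $g\ge0$ is an \emph{upper gradient} of a real-valued
function $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for each rectifiable curve
$\gamma$ with endpoints $x$ and $y$. The Lipschitz functions with compact
support in $\Omega$ form the class $\Lip_0(\Omega)$. Such functions and their
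upper gradients are taken to be zero on $E$. The space supports a
\emph{$p$-Poincar\'e inequality} if there are $C$ and $\lambda\ge1$ such that
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le
Cr\biggl(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
for all balls $B=B(x,r)$, all locally integrable $u$, and all upper gradients
$g$ of $u$; here $u_B$ is the mean value of $u$ over $B$. This property passes
to larger exponents, and we always assume it for some exponent. Three known
consequences will be used.
\begin{itemize}
\item After enlarging $\lambda$, we have
$\int_B|u-u_B|^p\,d\mu\le Cr^p\int_{\lambda B}g^p\,d\mu$; see \cite{HaK,BB}.
\item There is $L\ge1$ such that any $x,y\in X$ can be joined by a curve of
length at most $L\,d(x,y)$; see \cite{BB}.
\item If $p>1$, then $X$ supports a $q$-Poincar\'e inequality for some
$1\le q<p$. This is the theorem of Keith and Zhong~\cite{KeZ}.
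\end{itemize}

For $t\in\R$ and $R>0$, the \emph{Hausdorff content of codimension $t$} is
\[
\Ha^{\mu,t}_R(A)=\inf\Bigl\{\sum_i r_i^{-t}\mu(B(z_i,r_i)):
A\sub\bigcup_iB(z_i,r_i),\ 0<r_i\le R\Bigr\}.
\]
By doubling, $\Ha^{\mu,t}_R\simeq\Ha^{\mu,t}_{\Lambda R}$ for each fixed
$\Lambda\ge1$. If $t<0$, then bounded sets have zero content, as is seen by
covering them with small balls of equal radii and bounded overlap. We let
$\codimh(E)$ be the supremum of the $t\ge0$ with $\Ha^{\mu,t}_1(E)=0$, and
$\codimh(E)=0$ if $\mu(E)>0$. The \emph{lower Assouad codimension}
$\lcodima(E)$ is the supremum of the $t\ge0$ such that, for some $C$,
\[
\mu(E_r\cap B(w,R))\le C(r/R)^t\mu(B(w,R))
\qquad\text{for } w\in E,\ 0<r<R<\diam(X).
\]
Covers by balls of equal radii show that $\lcodima(E)\le\codimh(E)$. The
\emph{upper Assouad codimension} $\ucodima(E)$ is the infimum of the $t\ge0$
for which the reverse estimate holds, with some positive constant, when
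$0<r<R<\diam(E)$.

The \emph{$k$-length} of a rectifiable curve $\gamma$ in $\Omega$ is
$\int_\gamma\dom^{-1}\,ds$. The \emph{quasihyperbolic distance}
$k(x,y)\in[0,\infty]$ is the infimum of the $k$-lengths of the curves joining
$x$ and $y$ in $\Omega$. For $A\sub\Omega$ we put
\[
K(A,j)=\{x\in\Omega:k(x,A)<j\}.
\]
If $\gamma$ has $k$-length at most $\Lambda$, then the values of $\dom$ on
$\gamma$ differ by a factor of at most $e^\Lambda$, and the length of $\gamma$
is at most $\Lambda\max_\gamma\dom$. Hence $A\Subset\Omega$ implies
$K(A,j)\Subset\Omega$. Conversely, let $c_0=1/(10L)$ and
$W(x)=B(x,c_0\dom(x))$. Then
\begin{equation}\label{eq:local k}
k(x,y)\le 2L\,\frac{d(x,y)}{\dom(x)}\le\frac15\qquad\text{for }x\in\Omega,\ y\in W(x).
\end{equation}
In particular, the sets $K(A,j)$ are open. By the $5r$-covering lemma, each
$F\Subset\Omega$ contains finitely many points $z_i$ such that the balls
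$\frac15W(z_i)$ are disjoint and the balls $W(z_i)$ cover $F$. We call
$\{z_i\}$ a \emph{net} of $F$.

\begin{lemma}\label{lemma:chain}
Let $\Lambda,N\ge1$ and $r>0$, and let $I$ be an interval of integers. Suppose
that the points $x_n\in\Omega$, $n\in I$, satisfy
$\Lambda^{-1}\le\dom(x_n)/(e^{nN}r)\le\Lambda$, and that
$k(x_n,x_{n+1})\le\Lambda$ for consecutive indices. Then a $b$-John curve,
with $b=b(\Lambda)$, passes through these points in order. It starts at the
first point, or at a point of $E$ if there is no first point. It goes to the
last point, or to infinity if there is no last point.
\end{lemma}

\begin{proof}
Join $x_n$ to $x_{n+1}$ by a curve $\gamma_n$ of $k$-length at most
$2\Lambda$. Then $\dom\simeq e^{nN}r$ on $\gamma_n$, and the curves
$\gamma_j$, $j\le n$, have total length at most
$C\sum_{j\le n}e^{jN}r\le Ce^{nN}r$, with constants depending only on
$\Lambda$. So their concatenation is a John curve. If $I$ is not bounded from
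below, then the initial point exists by completeness, and $\dom$ vanishes
there.
\end{proof}

\section{An isoperimetric form of the Hardy inequality}\label{sect:iso}

From now on $s=p-\beta$, and $\nu$ is the measure on $\Omega$ given by
$d\nu=\dom^{-s}\,d\mu$. With $\|\cdot\|$ denoting the norm of $L^p(\nu)$,
inequality \eqref{eq:hardy} takes the form $\|u\|\le C\|g\dom\|$. This is a
spectral gap estimate for the quasihyperbolic metric. The next proposition
adapts to it the classical equivalence of a spectral gap and a Cheeger type
inequality on graphs, due to Dodziuk and Gerl; see \cite{Woess}.

\begin{proposition}\label{prop:iso}
Suppose that $X$ supports a $p$-Poincar\'e inequality. Then $\Omega$ admits a
$(p,p-s)$-Hardy inequality if and only if there is $h>0$ such that
\begin{equation}\label{eq:iso}
\nu(K(A,1))\ge(1+h)\,\nu(A)\qquad\text{for all Borel sets }A\Subset\Omega.
\end{equation}
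\end{proposition}

\begin{proof}
Let $A\Subset\Omega$ be a Borel set. By \eqref{eq:local k}, the function
$u=(1-k(\cdot,A))_+$ belongs to $\Lip_0(\Omega)$. Along a curve parametrized
by arc length, its derivative is bounded in absolute value by $1/\dom$ and
vanishes almost everywhere on the set where $u\in\{0,1\}$. Thus
$\dom^{-1}\chi_{K(A,1)\setminus A}$ is an upper gradient of $u$. The Hardy
inequality gives $\nu(A)\le C\nu(K(A,1)\setminus A)$, which is \eqref{eq:iso}.

Conversely, assume \eqref{eq:iso}, and let $g$ be an upper gradient of
$u\in\Lip_0(\Omega)$. For $x\in\Omega$ put $B_x=(3\lambda)^{-1}W(x)$ and
\[
f(x)=|u_{B_x}|,\qquad f^*(x)=\sup_{k(x,y)<1}f(y),\qquad
G(x)^p=\frac1{\mu(B_x)}\int_{K(\{x\},2)}(g\dom)^p\,d\mu .
\]
If $k(x,y)<2$, then $\dom(x)\simeq\dom(y)$ and
$\mu(B_x)\simeq\mu(B_y)\simeq\mu(K(\{y\},2))$. Moreover, $y\in B_x$ whenever
$x\in\frac12B_y$. Fubini's theorem and the Poincar\'e inequality therefore
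give $\|G\|\le C\|g\dom\|$ and
\[
\|u\|^p\le C\int_\Omega\frac1{\mu(B_x)}\int_{B_x}|u|^p\,d\mu\,d\nu(x)
\le C\bigl(\|f\|^p+\|G\|^p\bigr).
\]
It remains to show that $\|f\|\le C\|G\|$.

Suppose that $k(x,y)<1$. On a curve of $k$-length less than one from $x$ to
$y$ we choose points $x=z_0,\dots,z_n=y$ with $z_{i+1}\in B_{z_i}$ and
$n\le C$. Then $B_{z_{i+1}}\sub3B_{z_i}$ and
$3\lambda B_{z_i}\sub K(\{x\},2)$, so the Poincar\'e inequality in the balls
$3B_{z_i}$ yields $|u_{B_x}-u_{B_y}|\le CG(x)$. Hence $f^*\le f+CG$. On the
other hand, $f$ is a bounded Borel function with $\{f>0\}\Subset\Omega$, and
$\{f^*>\tau\}=K(\{f>\tau\},1)$ for every $\tau>0$. We apply \eqref{eq:iso} to
these level sets and integrate, obtaining
\[
(1+h)^{1/p}\|f\|\le\|f^*\|\le\|f\|+C\|G\|.
\]
Since $\|f\|<\infty$, the claim follows.
\end{proof}

\begin{coro}\label{coro:indep}
If $X$ supports both a $p$- and a $q$-Poincar\'e inequality, then the
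$(p,p-s)$- and $(q,q-s)$-Hardy inequalities in $\Omega$ are equivalent.
\end{coro}

The implication from the smaller exponent to the larger one is known from
\cite{lesi}.

\section{Proof of Theorem~\ref{thm:size}}\label{sect:size}

For the necessity we cut off a cover of the complement, as was done in
\cite{KZ} and \cite[Section~6]{L}. Here the test function is also multiplied
by a weight that peaks at distance $r$ from $E$. This produces both of the
exponents $s\pm\eps$ at once.

\begin{proof}[Proof of the necessity of \eqref{eq:size}]
By Corollary~\ref{coro:indep} we may increase $p$ while keeping $s$ fixed, so
we assume that $\beta\ge1$. Write the Hardy inequality as
$\|u\|\le C_H\|g\dom\|$, and fix $0<\eps\le1$ with $C_H\eps/p\le1/2$. Put
$t=s-\eps>0$.

Let $B=B(w,R)$ with $w\in E$, and let $0<r<R$. Consider a cover of $E\cap2B$
by balls $B_i=B(z_i,r_i)$ that meet $E$ and have $r_i\le R$. By compactness,
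finitely many of the open balls $\{d(\cdot,z_i)<2r_i\}$ cover $E\cap2B$, and
we keep only these indices. Define
\[
v=\min\Bigl\{1,\ \Bigl(2-\frac{d(\cdot,w)}R\Bigr)_+,\
\min_i\Bigl(\frac{d(\cdot,z_i)}{r_i}-2\Bigr)_+\Bigr\},\qquad
\omega=\min\Bigl\{\frac{\dom}r,\frac r{\dom}\Bigr\}^{\eps}.
\]
Then $v\in\Lip_0(\Omega)$, $v=1$ on $B\setminus\bigcup_i3B_i$, and $v$ has an
upper gradient $g_v$ with
$g_v^p\le R^{-p}\chi_{2B}+\sum_ir_i^{-p}\chi_{3B_i}$. The function
$u=v\omega^{1/p}\in\Lip_0(\Omega)$ has the upper gradient
$g_v\omega^{1/p}+(\eps/p)u/\dom$. By the choice of $\eps$, the second term can
be absorbed in the Hardy inequality for $u$, and so
\[
\int_\Omega v^p\omega\,\dom^{-s}\,d\mu\le C\int_\Omega g_v^p\,\omega\,\dom^\beta\,d\mu .
\]
Within $\Omega$ we have $\omega\dom^{-s}\ge r^{-s}$ on $E_r$,
$\omega\dom^\beta\le r^\eps(2R)^{\beta-\eps}$ on $2B$, and
$\omega\dom^\beta\le r^{-\eps}(4r_i)^{\beta+\eps}$ on $3B_i$. Consequently
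\[
\mu\Bigl((E_r\cap B)\setminus\bigcup_i3B_i\Bigr)
\le C\Bigl(\frac rR\Bigr)^{s+\eps}\mu(B)+Cr^{t}\sum_ir_i^{-t}\mu(B_i).
\]
Also $\mu(\bigcup_i3B_i)\le CR^t\sum_ir_i^{-t}\mu(B_i)$. We add the two
estimates and take the infimum over all covers.
\end{proof}

The sufficiency rests on the telescoping estimate of Heinonen and Koskela
\cite[Thm.~5.9]{HeKo}, in a form close to \cite[Lemma~3.1]{LPAMS}. We include
its short proof.

\begin{lemma}\label{lemma:content}
Suppose that $X$ supports a $q$-Poincar\'e inequality, and let $0<t<q$. If $g$
is an upper gradient of $u\in\Lip_0(\Omega)$ and $B$ is a ball of radius $R$,
then
\[
|u_B|^q\,\Ha^{\mu,t}_R(E\cap2B)\le CR^{q-t}\int_{5\lambda B}g^q\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $z\in E\cap2B$, $\rho_j=3\cdot2^{-j}R$, and $B_j=B(z,\rho_j)$. Since
$B\sub B_0$ and $u_{B_j}\to u(z)=0$, the Poincar\'e inequality gives
\[
|u_B|\le C\sum_{j\ge0}\rho_j
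\biggl(\frac1{\mu(\lambda B_j)}\int_{\lambda B_j}g^q\,d\mu\biggr)^{1/q}.
\]
As $\sum_j(\rho_j/R)^{1-t/q}\le C$, for some $j=j(z)$ the $j$th term of the
sum is at least $C^{-1}|u_B|(\rho_j/R)^{1-t/q}$. For this $j$,
\[
|u_B|^q\rho_j^{-t}\mu(\lambda B_j)\le CR^{q-t}\int_{\lambda B_j}g^q\,d\mu .
\]
The balls $B(z,\lambda\rho_{j(z)})$ lie in $5\lambda B$. Summing over a
disjoint subfamily given by the $5r$-covering lemma proves the claim.
\end{proof}

\begin{proof}[Proof of the sufficiency of \eqref{eq:size}]
As in Wannebo's method~\cite{W}, we first prove an inequality with a negative
weight exponent. Put $t=s-\eps$. Since $s>1$ and $X$ supports an
$s$-Poincar\'e inequality, by \cite{KeZ} it supports a $q$-Poincar\'e
inequality for some $q$ with $\max\{1,t\}<q<s$.

Let $g$ be an upper gradient of $u\in\Lip_0(\Omega)$, let $0<\delta<1/2$, and
let $B=B(w,R)$ with $w\in E$. The Poincar\'e inequality, \eqref{eq:size}, and
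Lemma~\ref{lemma:content} give
\begin{align*}
\int_{E_{\delta R}\cap B}|u|^q\,d\mu
&\le 2^q\int_B|u-u_B|^q\,d\mu+2^q\mu(E_{\delta R}\cap B)|u_B|^q\\
&\le C\delta^{s+\eps}\int_B|u|^q\,d\mu+CR^q\int_{5\lambda B}g^q\,d\mu,
\end{align*}
with $C$ independent of $\delta$. Let $w$ run through a maximal
$R/2$-separated subset of $E$. The balls $B$ cover $E_{\delta R}$ and the
balls $5\lambda B$ have bounded overlap, whence
\[
\int_{E_{\delta R}}|u|^q\,d\mu\le C\delta^{s+\eps}\int_{E_{2R}}|u|^q\,d\mu
+CR^q\int_{E_{6\lambda R}}g^q\,d\mu .
\]
We multiply by $R^{-s-1}$ and integrate over $0<R<\infty$. Since $q<s$,
Fubini's theorem yields
\[
\delta^s\int_\Omega|u|^q\dom^{-s}\,d\mu\le
C\delta^{s+\eps}\int_\Omega|u|^q\dom^{-s}\,d\mu+C\int_\Omega g^q\dom^{q-s}\,d\mu .
\]
For small $\delta$ the first term on the right can be absorbed. Thus $\Omega$
admits a $(q,q-s)$-Hardy inequality, and Corollary~\ref{coro:indep} gives the
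$(p,\beta)$-Hardy inequality.
\end{proof}

Corollary~\ref{coro:rn} follows, because in $\R^n$ the contents
$\Ha^{\mu,p-\eps}_R$ and $\Ha^{n-p+\eps}_\infty$ are comparable on subsets of
a ball of radius $2R$.

\section{Sufficiency in Theorem~\ref{thm:main}}\label{sect:suff}

\begin{proof}[Proof that \textup{(i)} and \textup{(ii)} imply \eqref{eq:hardy}]
Put $t=s-\eps$ and $\varrho=\varrho_{a,t}$, and call the $(a,t)$-thick points
simply thick. Constants may depend on those in (i) and (ii). For $z\in\Omega$
and $\sigma\in\R$ write
\[
m_\sigma(z)=\dom(z)^{-\sigma}\mu\bigl(B(z,\dom(z))\bigr),\qquad
S(z)=\Bigl\{x\in\Omega\cap B(z,5a\dom(z)):\varrho(x)>\frac{\dom(z)}{5a}\Bigr\}.
\]
We first check that
\begin{equation}\label{eq:shadow}
\nu(S(z))\le Cm_s(z).
\end{equation}
Let $R=\dom(z)/(5a)$. On $S(z)\setminus E_{R/2}$ we have $\dom\simeq\dom(z)$,
so this part satisfies the bound. The set $S(z)\cap E_{R/2}$ is covered by a
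bounded number of balls $B=B(w,R)$ with $w\in E\cap B(z,6a\dom(z))$. For each
of them, (ii) with $r=2^{-j}R$ gives
\[
\nu(S(z)\cap E_{R/2}\cap B)\le C\sum_{j\ge1}(2^{-j}R)^{-s}2^{-j(s+\eps)}\mu(B)\le Cm_s(z).
\]
This proves \eqref{eq:shadow}.

By Proposition~\ref{prop:iso} it suffices to verify \eqref{eq:iso}. Fix a
Borel set $A\Subset\Omega$. Let $\{z_i\}$ be a net of
$P=\{z\in\Omega:k(z,A)=1/2\}$, and let $\{y_j\}$ be a net of the set of thick
points in $K(A,1/2)$. By \eqref{eq:local k}, the disjoint balls
$\frac15W(z_i)$ lie in $K(A,1)\setminus A$, and hence
\begin{equation}\label{eq:perimeter}
\sum_im_s(z_i)\le C\nu(K(A,1)\setminus A).
\end{equation}

Let $x\in A$. If $\varrho(x)=\infty$, then (i) provides an $a$-John curve
$\gamma$ from $x$ to infinity. Otherwise note that $\dom\le2a\dom(y)$ along
any $a$-John curve ending at $y$. Thus $\varrho(x)>0$, and we let $\gamma$ be
an $a$-John curve from $x$ to a thick point $y$ with $\dom(y)<2\varrho(x)$. In
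both cases, every point $z$ of $\gamma$ satisfies
\[
d(x,z)\le a\dom(z)\qquad\text{and}\qquad\dom(z)<4a\varrho(x).
\]
If also $z\in W(z')$, then $d(z,z')\le\dom(z')/10$, and it follows that
$x\in S(z')$. Now either $\gamma$ meets $P$, or it stays in
$K(A,1/2)\Subset\Omega$ and hence ends at a thick point of this set. So
$\gamma$ meets one of the balls $W(z_i)$ or $W(y_j)$. By \eqref{eq:shadow},
\begin{equation}\label{eq:volume}
\nu(A)\le C\sum_im_s(z_i)+C\sum_jm_s(y_j).
\end{equation}

To estimate the last sum, let $I_j=\{i:d(z_i,y_j)\le2a\dom(y_j)\}$. An
$a$-John curve from a point $w\in V_a(y_j)$ to $y_j$ must meet $P$, say at
$z\in W(z_i)$. We have $d(w,z)\le a\dom(z)$, $d(z,y_j)\le a\dom(y_j)$, and
$\dom(z)\le2a\dom(y_j)$. Therefore $w\in B(z_i,2a\dom(z_i))$ and $i\in I_j$.
Moreover, $\dom(z_i)\le3a\dom(y_j)$ for all $i\in I_j$. Using this cover of
$V_a(y_j)$ and the thickness of $y_j$, we get
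$m_t(y_j)\le C\sum_{i\in I_j}m_t(z_i)$, that is,
\[
m_s(y_j)\le C\sum_{i\in I_j}\Bigl(\frac{\dom(z_i)}{\dom(y_j)}\Bigr)^{\eps}m_s(z_i).
\]
For fixed $i$ and $l\in\Z$, the number of indices $j$ with $i\in I_j$ and
$2^l\le\dom(y_j)<2^{l+1}$ is bounded, since the corresponding balls
$\frac15W(y_j)$ are disjoint and lie in $B(z_i,C2^l)$. There are no such
indices unless $2^{l+1}\ge\dom(z_i)/(3a)$. Summing a geometric series, we
obtain $\sum_jm_s(y_j)\le C\sum_im_s(z_i)$. Together with \eqref{eq:volume}
and \eqref{eq:perimeter}, this gives $\nu(A)\le C\nu(K(A,1)\setminus A)$, as
required.
\end{proof}

\section{Necessity in Theorem~\ref{thm:main}}\label{sect:nec}

In this section $\Omega$ admits a $(p,\beta)$-Hardy inequality, so that
\eqref{eq:iso} holds for some $h>0$. Let
\[
\eps=\tfrac15\log(1+h),\qquad t=s-\eps,\qquad\theta=e^{-3\eps N},
\]
where $N\ge2$ is an integer so large that $\theta\le1/4$. Until $N$ has been
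fixed, constants denoted by $C$ depend only on $s$, $h$, and the constants of
$X$, whereas $C_N$ may depend on $N$ as well.

Write $\Gamma(r)=\{x\in\Omega:\dom(x)=r\}$. We measure a bounded set $A$ at
the scale $r$ by
\[
M(A,r)=r^{-t}\mu(A_r).
\]
This quantity is monotone and subadditive in $A$. By \eqref{eq:doubling},
\begin{equation}\label{eq:M nbhd}
M(F,r)\le C\Lambda^QM(A,r)\qquad\text{if }F\sub A_{\Lambda r},\ \Lambda\ge1.
\end{equation}
If $A\sub\Gamma(r)$, then $A_{c_0r}\sub K(A,1)\sub A_{er}$, and so
\begin{equation}\label{eq:M nu}
\nu(K(A,1))\simeq r^{-\eps}M(A,r).
\end{equation}
We say that $y\in\Omega$ is a \emph{parent} of $x\in\Omega$ if
\[
\dom(y)=e^N\dom(x),\qquad k(x,y)\le N^3,\qquad d(x,y)\le N^3\dom(y).
\]

By \eqref{eq:iso}, quasihyperbolic neighborhoods grow exponentially. Between
two level sets of $\dom$, however, doubling permits only polynomial growth.
Hence much of the mass must escape upwards or downwards. The next lemma makes
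this precise. It will be important that $A'$ appears on both sides of the
estimate.

\begin{lemma}\label{lemma:three}
The following holds for all large $N$. For every $r>0$ and every bounded
$A\sub\Gamma(r)$ there is a set $A'\sub\Gamma(e^{-N}r)\cap K(A,N^3)$ such that
\[
M(A\cup A',r)\le\theta M(A,e^Nr)+\theta M(A',e^{-N}r).
\]
The first term on the right can be omitted if no point of $A$ has a parent.
\end{lemma}

\begin{proof}
We may assume that $A\ne\emptyset$. Let $T=\{e^{-N}r<\dom<e^Nr\}$, and let
$U_j$, $j\ge1$, consist of the points that can be joined to $A$ by a curve in
$T$ of $k$-length less than $j$. These sets are open and increasing,
$U_j\Subset\Omega$, and $A_{c_0r}\sub U_j\sub T\cap A_{je^Nr}$. By
\eqref{eq:doubling},
\[
\nu(U_{N^3})\le Ce^{|s|N}(N^3e^N)^Q\,\nu(U_1)<(1+h/2)^{N^2-1}\nu(U_1)
\]
when $N$ is large. Considering the indices $1,1+N,\dots,1+(N^2-1)N$, we find
$j\ge1$ with $j+N\le N^3$ and
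\begin{equation}\label{eq:slow}
\nu(U_{j+N})\le(1+h/2)\,\nu(U_j).
\end{equation}

Let $A^\pm$ be the set of endpoints in $\Gamma(e^{\pm N}r)$ of the curves that
start in $A$, have $k$-length less than $j+1$, and lie in $T$ except for their
last point. A point $x\in K(U_j,1)$ is reached from $U_j$ by a curve of
$k$-length less than one. If this curve stays in $T$, then $x\in U_{j+1}$.
Otherwise its first point outside $T$ belongs to $A^+\cup A^-$. Thus
\[
K(U_j,1)\sub U_{j+1}\cup K(A^+,1)\cup K(A^-,1),
\]
and \eqref{eq:iso}, \eqref{eq:slow}, and \eqref{eq:M nu} give
\begin{equation}\label{eq:escape}
\frac h2\,\nu(U_j)\le Ce^{\eps N}r^{-\eps}\bigl(M(A^+,e^Nr)+M(A^-,e^{-N}r)\bigr).
\end{equation}

Next, let $F=U_{j+1}\cap\Gamma(r)$; this set contains $A$. Curves of
$k$-length less than $N-1$ that start in $F$ stay in $T$, so
$K(F,N-1)\sub U_{j+N}$. We apply \eqref{eq:iso} $N-2$ times, starting from
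$K(F,1)$, and use \eqref{eq:M nu} and \eqref{eq:slow}. Since $1+h=e^{5\eps}$,
the result is
\begin{equation}\label{eq:middle}
r^{-\eps}M(F,r)\le Ce^{-5\eps N}\nu(K(F,N-1))\le Ce^{-5\eps N}\nu(U_j).
\end{equation}

A curve in the definition of $A^-$ visits $\Gamma(r)$ for the last time at a
point of $F$. After this $\dom\le r$, so the remaining part of the curve has
length less than $N^3r$. Hence $A\cup A^-\sub F_{N^3r}$. Similarly, the curves
in the definition of $A^+$ have length less than $N^3e^Nr$. Hence
$A^+\sub A_{N^3e^Nr}$, and each point of $A^+$ is a parent of a point of $A$.
By \eqref{eq:M nbhd},
\[
M(A\cup A^-,r)\le CN^{3Q}M(F,r),\qquad M(A^+,e^Nr)\le CN^{3Q}M(A,e^Nr).
\]
Combining these with \eqref{eq:middle} and \eqref{eq:escape}, we arrive at
\[
M(A\cup A^-,r)\le CN^{6Q}e^{-4\eps N}\bigl(M(A,e^Nr)+M(A^-,e^{-N}r)\bigr),
\]
where the first term is not needed if $A^+=\emptyset$. For large $N$ the
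coefficient is at most $\theta$, and we take $A'=A^-$.
\end{proof}

We now iterate the lemma towards the boundary, stopping at a cover of the
visual boundary.

\begin{lemma}\label{lemma:descent}
For $N$ as in Lemma~\ref{lemma:three} there is $b=b(N)\ge1$ with the following
property. If $y\in\Omega$, $r\in\{\dom(y),e^{-N}\dom(y)\}$, and
$A\sub\Gamma(r)\cap K(\{y\},2N^3)$, then
\[
M(A,r)\le2\theta M(A,e^Nr)+C_N\,\Ha^{\mu,t}_{\dom(y)}\bigl(V_b(y)\bigr).
\]
The first term on the right can be omitted if no point of $A$ has a parent.
\end{lemma}

\begin{proof}
Let $b$ be the constant of Lemma~\ref{lemma:chain} for
$\Lambda=\max\{e^N,2N^3\}$, and put $\rho_n=e^{-nN}r$. Take any countable
cover of $V_b(y)$ by balls $B_i$ of radii $r_i\le r$. For $n\ge1$, let $G^n$
be the union of the open sets $(B_i)_{2b\rho_n}$ over the indices with
$\rho_n<r_i\le\rho_{n-1}$, and let $\psi_n=M(G^n,\rho_n)$. By doubling,
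\begin{equation}\label{eq:cut}
\sum_{n\ge1}\psi_n\le C_N\sum_ir_i^{-t}\mu(B_i).
\end{equation}
Using Lemma~\ref{lemma:three}, define bounded sets $A^n\sub\Gamma(\rho_n)$ by
\[
A^0=A,\qquad A^{n+1}=(A^n)'\setminus G^{n+1}.
\]

We claim that $A^n=\emptyset$ for all large $n$. If not, there are arbitrarily
long finite sequences $x_0,x_1,\dots$ with $x_n\in A^n$ and
$k(x_n,x_{n+1})<N^3$. Each $A^n$ has compact closure in $\Omega$. A diagonal
argument and \eqref{eq:local k} thus give an infinite sequence
$x_n\in\overline{A^n}$ with $k(x_n,x_{n+1})\le N^3$ and $k(x_0,y)\le2N^3$.
By Lemma~\ref{lemma:chain}, applied to $\dots,x_2,x_1,x_0,y$, these points lie
on a $b$-John curve from some $w\in E$ to $y$. Then $w\in V_b(y)$, so
$w\in B_i$ for some $i$. Choose $n\ge1$ with $\rho_n<r_i\le\rho_{n-1}$. Since
$d(w,x_n)\le b\rho_n$, we have $x_n\in G^n$. This is impossible, because
$G^n$ is open and disjoint from $A^n$. The claim follows.

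Put $\phi_n=M(A^n\cup(A^n)',\rho_n)$ for $n\ge0$; by the claim,
$\Phi=\sum_{n\ge0}\phi_n$ is finite. Let $\phi_{-1}=0$ if no point of $A$ has
a parent, and $\phi_{-1}=M(A,e^Nr)$ otherwise. For $n\ge1$ we have
$A^n\sub(A^{n-1})'$, and hence $M(A^n,\rho_{n-1})\le\phi_{n-1}$. For $n\ge0$
we have $(A^n)'\sub A^{n+1}\cup G^{n+1}$. Therefore Lemma~\ref{lemma:three}
gives
\[
\phi_n\le\theta(\phi_{n-1}+\phi_{n+1}+\psi_{n+1})\qquad\text{for all }n\ge0.
\]
Summation yields $\Phi\le\theta\phi_{-1}+2\theta\Phi+\theta\sum_n\psi_n$. As
$\theta\le1/4$, we conclude that
\[
M(A,r)\le\Phi\le2\theta\phi_{-1}+\sum_{n\ge1}\psi_n .
\]
Finally, we use \eqref{eq:cut}, take the infimum over all covers, and recall
that $\Ha^{\mu,t}_r\le C_N\Ha^{\mu,t}_{\dom(y)}$.
\end{proof}

\begin{lemma}\label{lemma:contract}
One can fix $N$ so that the following hold for all sufficiently large $a$.
\begin{enumerate}
\item[(a)] Every point of $\Omega$ that is not $(a,t)$-thick has a parent.
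\item[(b)] If a bounded set $Z\sub\Gamma(\rho)$ contains no $(a,t)$-thick
points, and every point of $Y\sub\Omega$ has a parent in $Z$, then
$M(Y,e^{-N}\rho)\le e^{-2\eps N}M(Z,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\ge b(N)$, and suppose that $y\in\Gamma(\rho)$ is not $(a,t)$-thick.
Since $V_b(y)\sub V_a(y)$,
\begin{equation}\label{eq:not thick}
\Ha^{\mu,t}_{\rho}\bigl(V_b(y)\bigr)\le Ca^{-1}M(\{y\},\rho).
\end{equation}
If $y$ has no parent, then Lemma~\ref{lemma:descent} with $A=\{y\}$ gives
$M(\{y\},\rho)\le C_Na^{-1}M(\{y\},\rho)$. This is false for $a>C_N$, which
proves (a).

For (b), put
$D(y)=\Gamma(e^{-N}\rho)\cap K(\{y\},2N^3)\cap B(y,2N^3\rho)$. By
Lemma~\ref{lemma:descent}, \eqref{eq:M nbhd}, and \eqref{eq:not thick},
\[
M(D(y),e^{-N}\rho)\le\bigl(CN^{3Q}\theta+C_Na^{-1}\bigr)M(\{y\},\rho).
\]
Let $\{y_i\}$ be a net of $Z$. Then $Y\sub\bigcup_iD(y_i)$ by
\eqref{eq:local k}, and $\sum_iM(\{y_i\},\rho)\le CM(Z,\rho)$ by doubling.
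Thus
\[
M(Y,e^{-N}\rho)\le\bigl(CN^{3Q}e^{-3\eps N}+C_Na^{-1}\bigr)M(Z,\rho).
\]
The coefficient is at most $e^{-2\eps N}$ if first $N$ and then $a$ is chosen
large enough.
\end{proof}

\begin{proof}[Proof that \eqref{eq:hardy} implies \textup{(i)} and \textup{(ii)}]
Fix $N$ as in Lemma~\ref{lemma:contract}. Then fix $a$ as in that lemma, and
at least as large as the constant of Lemma~\ref{lemma:chain} for
$\Lambda=\max\{Le^{2N},N^3\}$. Constants may now depend on $N$ and $a$, and
thick means $(a,t)$-thick.

Let $x\in\Omega$, and let $n=n(x)$ be the integer with
$e^{nN}\le\dom(x)<e^{(n+1)N}$. Join $x$ to a nearest point of $E$ by a curve
of length at most $L\dom(x)$, and let $x_n$ be the first point of this curve
in $\Gamma(e^{nN})$. Then $d(x,x_n)\le Le^{(n+1)N}$ and $k(x,x_n)\le Le^N$.
Recursively, if $x_j\in\Gamma(e^{jN})$ has been chosen and is thick, we stop;
otherwise we let $x_{j+1}$ be a parent of $x_j$. By Lemma~\ref{lemma:chain},
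the points $x,x_n,x_{n+1},\dots$ lie on an $a$-John curve from $x$ to a thick
point or to infinity. This proves (i).

Condition (ii) is trivial if $s+\eps\le0$, so assume that $s+\eps>0$. Let
$B=B(w,R)$ with $w\in E$, and let $m$ be the integer with
$e^{mN}\le R<e^{(m+1)N}$. Fix $n\le m$ and put
\[
Y^n=\{x\in\Omega\cap B:n(x)=n,\ \varrho_{a,t}(x)>R\}.
\]
For $x\in Y^n$, the definition of $\varrho_{a,t}$ shows that the points
$x_n,\dots,x_m$ all exist and that none of them is thick. The sets
$Z^j=\{x_j:x\in Y^n\}$, $n\le j\le m$, lie in $(1+a)B$, because
$d(x,x_j)\le a\dom(x_j)\le aR$. Applying Lemma~\ref{lemma:contract}(b) to
consecutive sets, we get
\[
M(Z^n,e^{nN})\le e^{-2\eps(m-n)N}M(Z^m,e^{mN})
\le C\Bigl(\frac{e^{nN}}R\Bigr)^{2\eps}R^{-t}\mu(B).
\]
Every point of $Y^n$ is within distance $Le^{(n+1)N}$ of $Z^n$. Since
$t+2\eps=s+\eps$, it follows from \eqref{eq:doubling} that
\[
\mu(Y^n)\le Ce^{tnN}M(Z^n,e^{nN})\le C\Bigl(\frac{e^{nN}}R\Bigr)^{s+\eps}\mu(B).
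\]
The set in (ii) is covered by the sets $Y^n$ with $e^{nN}<r$, and summing over
these $n$ completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Thin complements}\label{sect:thin}

\begin{proof}[Proof of Corollary~\ref{coro:thin}]
Under the hypothesis of either (a) or (b), bounded subsets of $E$ have zero
content of every codimension $t<s$. Hence there are no thick points, and
$\varrho_{a,t}\equiv\infty$. Condition (i) of Theorem~\ref{thm:main} then says
that $\Omega$ is John at infinity, and (ii) becomes
\begin{equation}\label{eq:thin}
\mu(\Omega\cap E_r\cap B(w,R))\le C(r/R)^{s+\eps}\mu(B(w,R)).
\end{equation}
In case (b) we have $\mu(E)=0$, and (i) forces $X$ to be unbounded. So
\eqref{eq:thin} holds for some $\eps>0$ exactly when $\lcodima(E)>s$. This
proves (b).

In case (a) we have $s\le0$, and we must show that \eqref{eq:thin} follows
from (i). This is a standard porosity argument. Fix $w$ and $R$, and put
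$Y(r)=\Omega\cap E_r\cap B(w,R+2ar)$. An $a$-John curve from $x\in Y(r)$ to
infinity contains a point $z$ with $\dom(z)=2r$, and $d(x,z)\le2ar$. The set
$Z$ of these points satisfies $Y(r)\sub Z_{3ar}$ and
$Z_r\sub Y(3r)\setminus Y(r)$. By \eqref{eq:doubling},
$\mu(Y(r))\le C\mu(Y(3r)\setminus Y(r))$, so that
$\mu(Y(r))\le3^{-\eps}\mu(Y(3r))$ for some $\eps>0$ independent of $w$, $r$,
and $R$. Iteration gives $\mu(Y(r))\le C(r/R)^\eps\mu(B(w,R))$ for $r<R$,
which implies \eqref{eq:thin}.

For (c), choose $\sigma$ with $\max\{q,s\}<\sigma<\lcodima(E)$. Then
$\sigma>1$, the space supports a $\min\{p,\sigma\}$-Poincar\'e inequality, and
\eqref{eq:size} holds with $\sigma$ in place of $s$. By
Theorem~\ref{thm:size}, $\Omega$ admits a $(p,p-\sigma)$-Hardy inequality.
Since $\codimh(E)\ge\lcodima(E)>\sigma$, part (b) shows that $\Omega$ is John
at infinity. The $(p,\beta)$-Hardy inequality now follows from (a) if $s\le0$,
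and from (b) if $s>0$.
\end{proof}

\begin{remark}
As in \cite{L,LV,DILTV}, the inequality in (c) extends to all Lipschitz
functions $u$ on $X$ with bounded support. Indeed, apply it to
$u\min\{1,(\dom/r-1)_+\}$. The cut-off adds at most
$C\sup|u|^p\,r^{-s}\mu(E_{3r}\cap\spt u)$ to the right-hand side, and this
tends to zero as $r\to0$, because $\lcodima(E)>s$.
\end{remark}

\section{Sharpness of the results}\label{sect:sharp}

The conditions on $\Omega$ in Theorems~\ref{thm:size} and~\ref{thm:main} are
necessary and sufficient. What remains to be examined are the hypotheses on
$\beta$ and $X$ in Theorem~\ref{thm:size} and the threshold $q$ in
Corollary~\ref{coro:thin}(c).

The bound $\beta<p-1$ in Theorem~\ref{thm:size} cannot be relaxed. Let
$\Omega$ be a ball in $\R^n$ and $0<s\le1$. Then \eqref{eq:size} holds,
because its last term is bounded from below. But $\partial\Omega$ has zero
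content of every codimension $t<1$, so there are no thick points, and
condition (i) of Theorem~\ref{thm:main} fails. This recovers the well-known
failure of the $(p,\beta)$-Hardy inequality in a ball for these exponents.

\begin{example}\label{ex:poincare}
Let $\alpha\ge1$, and equip $X=[-1,\infty)$ with the Euclidean distance and
the doubling measure $d\mu=|x|^{\alpha-1}\,dx$. The weight $|x|^{\alpha-1}$
belongs to the Muckenhoupt class $A_q$ for every $q>\alpha$. Thus, by
H\"older's inequality, the oscillation of a function on an interval $I\sub X$
is at most
\[
\int_Ig\,dx\le C|I|\biggl(\frac1{\mu(I)}\int_Ig^q\,d\mu\biggr)^{1/q},
\]
where $g$ is any upper gradient. So $X$ supports a $q$-Poincar\'e inequality
for all $q>\alpha$, and also for $q=1$ if $\alpha=1$.

Take either $E=\{0\}$, for which $\lcodima(E)=\alpha$, or $E=[0,\infty)$, for
which $\ucodima(E)=0$. In both cases \eqref{eq:size} holds for all
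$0<s<\alpha$. However, for any $s<\alpha$ the sets $A=[-1,-\delta]$ satisfy
\[
\nu(K(A,1)\setminus A)=\int_{\delta/e}^\delta x^{\alpha-1-s}\,dx\to0
\qquad\text{as }\delta\to0,
\]
while $\nu(A)$ increases. By Proposition~\ref{prop:iso}, the
$(p,\beta)$-Hardy inequality fails whenever $p-\beta<\alpha$ and $X$ supports
a $p$-Poincar\'e inequality.
\end{example}

Given $0<\beta<p-1$ and $p-\beta<q\le p$, choose $p-\beta<\alpha<q$ in the
example. We see that the $(p-\beta)$-Poincar\'e inequality cannot be replaced
by a $q$-Poincar\'e inequality in Theorem~\ref{thm:size}, nor in
\cite[Thms.~1.1 and~1.2]{L}.

Finally, consider Corollary~\ref{coro:thin}(c) with $p-\beta<q$. If $q>1$,
then $\lcodima(E)\ge q$ is already sufficient, by the Keith--Zhong theorem,
and the example with $\alpha$ close to $q$ shows that no smaller bound will
do. If $q=1$, then the example with $\alpha=1$ shows that the inequality
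$\lcodima(E)>1$ has to be strict.

\end{document}
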